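\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\cL}{\mathcal L}
\newcommand{\eps}{\varepsilon}
\newcommand{\oH}{\overline H}
\newcommand{\Hper}{H_{\rm per}}
\newcommand{\dist}{\operatorname{dist}}

\title{Homogenization of nonconvex Hamilton-Jacobi equations\\ with many rare defects}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider first order or viscous Hamilton-Jacobi equations, without convexity, in a medium of period $\eps$ whose cells carry a defect of one sign, independently and with probability $\eta$. We identify the homogenized limit as $\eta$ and $\eps$ vanish together, outside a sequence of borderline scalings. When $\eta$ exceeds every power of $\eps$, the effective Hamiltonian is explicit in terms of two periodic effective Hamiltonians. For $\eta=\exp(-|\log\eps|^\gamma)$ with $2^{-n}<\gamma<2^{1-n}$, it is the $n$-th iterate of a max-min operation over convex sets of momenta. All these iterates can be different, and their limit is the low density limit of the random problem. We also show that well separated defects of arbitrary sign homogenize with no assumption of stationarity, and that the limit depends neither on their arrangement nor on their density.
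\end{abstract}

\section{Introduction}

This article is concerned with the limit $\eps\to0$ in
\begin{equation}\label{eq:main}
\alpha u_\eps-\eps\nu\Delta u_\eps+H_F\Bigl(\frac x\eps,Du_\eps\Bigr)=b(x)\quad\text{in }\R^d .
\end{equation}
Here $\nu\ge0$, and $H_F$ is a periodic Hamiltonian to which a compactly supported perturbation, called a \emph{defect}, has been added at each site of a set $F\subset\Z^d$. The set $F$ is infinite and sparse. The Hamiltonian need not be convex.

The study of defects in periodic homogenization goes back to Blanc, Le Bris and Lions \cite{BLL} and, for defects occurring with a small probability, to Anantharaman and Le Bris \cite{AnL}. For convex Hamilton-Jacobi equations, the outcome depends on the sign of the defect. An \emph{upward} defect, which raises the running cost, does not change the homogenized equation. This was found by Lions and Souganidis \cite{Li}; see \cite{BDL} for a viscous version. Cardaliaguet, Le Bris and Souganidis \cite{CLS} proved that upward Bernoulli defects of density $\eta$ move the effective Hamiltonian by $O(\eta)$.

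A \emph{downward} defect is visible at the leading order. Achdou and Le Bris \cite{AL1} proved, for convex first order equations, that a single one produces a Dirichlet condition at a point, and they treated defects along lines in \cite{AL2}. The last part of \cite{AL1} takes up downward Bernoulli defects, with $\eta$ possibly depending on $\eps$. The analysis there represents the solution as an infimum of one-defect solutions. It requires a constant background and, if $d>1$, assumptions close to radial symmetry. Periodic backgrounds and viscous equations are left open.

Without convexity, homogenization may fail in stationary ergodic media \cite{Z,FS}. Positive results are known in dimension one (see \cite{KY} and its references), for positively homogeneous Hamiltonians under a finite range of dependence \cite{AC}, and for Hamiltonians with special shapes \cite{ATY,QTY}. The works \cite{ATY,QTY,Y} give min-max formulas and exhibit flat pieces of the effective Hamiltonian. They are the closest precedents we know for the formulas below, and they rely on the shape of the Hamiltonian or on the dimension.

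We treat the randomized problem of \cite{AL1} in every dimension, in a periodic background, with or without viscosity, and with no condition on the shape of the Hamiltonian. The answer is that rare downward defects fill certain wells of the effective Hamiltonian, and that a convexity condition \emph{in the momentum variable} decides which ones. Filling a well can make another well fillable, but only through a much rarer arrangement of defects. This produces an infinite sequence of effective equations and of thresholds between them. The phenomenon resembles nucleation in bootstrap percolation \cite{AiL,Ho}. In the convex case the sequence is constant after its first step.

Sections~\ref{sec:setting} and~\ref{sec:result} contain the assumptions and the main result, Theorem~\ref{th:main}, which is proved in Section~\ref{sec:proof}. Section~\ref{sec:comments} discusses the convex case, gives an example in which all the thresholds occur, and treats defects of arbitrary sign at arbitrary, well separated positions (Theorem~\ref{th:sep}).

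\subsection{Setting and assumptions}\label{sec:setting}

Fix $d\ge1$, $\alpha>0$, $\nu\ge0$ and $b\in{\rm BUC}(\R^d)$. Let $\Hper(y,p)$ and $h(y,p)$ be continuous on $\R^d\times\R^d$. We assume that $\Hper$ is $\Z^d$-periodic in $y$ and that $h(y,p)=0$ for $|y|\ge R_0$. For $F\subset\Z^d$, set
\[
H_F(y,p)=\Hper(y,p)+\sum_{z\in F}h(y-z,p),\qquad \cL_Fw=-\nu\Delta w+H_F(y,Dw).
\]
We suppose that there are $M\ge1$ and a modulus $\omega$ such that, for all $F$,
\begin{gather}
|H_F(y,0)|\le M,\qquad |H_F(y,p)-H_F(y,q)|\le M|p-q|,\label{A1}\\
|H_F(y,p)-H_F(y',p)|\le M|p||y-y'|+\omega(|y-y'|),\label{A2}\\
H_F(y,p)\ge |p|/M-M.\label{A3}
\end{gather}
These are the structural properties used in \cite{AL1}, with convexity removed. The defect is \emph{downward} if $h\ge0$ and \emph{upward} if $h\le0$. Equations and inequalities are understood in the viscosity sense \cite{CIL}.

Equation \eqref{eq:main} has a unique solution $u_\eps\in{\rm BUC}(\R^d)$. For a Lipschitz function $G$, we write $u_G$ for the unique solution in ${\rm BUC}(\R^d)$ of
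\[
\alpha u+G(Du)=b\quad\text{in }\R^d .
\]

Two configurations play a special role, $F=\emptyset$ and $F=\Z^d$. Both are periodic. For each of them and each $p$, there is a unique constant, denoted by $\oH_0(p)$ and $\oH_1(p)$ respectively, which is the value of $\cL_F(p\cdot y+\chi_p)$ for some periodic corrector $\chi_p$; see \cite{LPV,E} and Lemma~\ref{lem:lip} below. The functions $\oH_0$ and $\oH_1$ are $M$-Lipschitz, and $\oH_0\le\oH_1$ if $h\ge0$.

In the random model, each site belongs to $F$ with probability $\eta$, independently of the others.

\subsection{The main result}\label{sec:result}

Let $h\ge0$. For an $M$-Lipschitz function $G\le\oH_1$, define
\begin{equation}\label{eq:Phi}
\Phi(G)(p)=\sup_{S\ni p}\ \min\Bigl(\min_S\oH_1,\ \min_{\partial S}G\Bigr),
\end{equation}
where $S$ ranges over the compact convex subsets of $\R^d$ containing $p$. The choice $S=\{p\}$ shows that $G\le\Phi(G)\le\oH_1$. Translating $S$ shows that $\Phi(G)$ is $M$-Lipschitz. Set
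\[
G_0=\oH_0,\qquad G_{n+1}=\Phi(G_n),\qquad G_\infty=\lim_{n\to\infty}G_n .
\]
The limit is increasing and locally uniform. Passing to the limit for each fixed $S$, we see that $\Phi(G_\infty)=G_\infty$. Since $\Phi$ is monotone, $G_\infty$ is its least fixed point above $\oH_0$.

For a finite set $F$, define also
\begin{equation}\label{eq:EF}
E^-_F(p)=\sup\Bigl\{c:\ \text{some Lipschitz $W$ satisfies } \cL_FW\ge c\text{ in }\R^d\text{ and }\inf_y\,(W(y)-p\cdot y)>-\infty\Bigr\},
\end{equation}
and let $Q_k=\sup\{E^-_F:\ \#F\le k\}$. This is a nonlinear analogue of the generalized principal eigenvalues of \cite{BR}. The $Q_k$ are finite and $M$-Lipschitz, and $Q_0=\oH_0$ (see Section~\ref{sec:proof}). Finally, put
\[
\lambda_0=1,\qquad \lambda_n=|\log\eta|^{2^{n-1}}\quad(n\ge1).
\]
We write $A\ll B$ for $A/B\to0$.

\begin{theorem}\label{th:main}
Assume \eqref{A1}--\eqref{A3} and $h\ge0$. Let $F$ be a Bernoulli set of parameter $\eta=\eta(\eps)\to0$. Then $u_\eps\to u_G$ locally uniformly, in probability, where
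\begin{enumerate}
\item $G=Q_k$, if $\eta^{k+1}\ll\eps^d\ll\eta^k$ for some $k\ge0$;
\item $G=G_n$, if $\lambda_n\ll|\log\eps|\ll\lambda_{n+1}$ for some $n\ge1$;
\item $G=G_\infty$, if $\lambda_n\ll|\log\eps|$ for every $n$.
\end{enumerate}
Moreover, for every $\tau>0$ there is $\eta_0>0$ such that, for every \emph{fixed} $\eta\in(0,\eta_0]$ and every $R>0$,
\begin{equation}\label{eq:fixed}
\lim_{\eps\to0}\PP\Bigl(\sup_{B_R}|u_\eps-u_{G_\infty}|\le\tau\Bigr)=1 .
\end{equation}
\end{theorem}

\begin{remark}
For $\eta=\eps^\gamma$, the limit is given by $Q_k$ when $d/(k+1)<\gamma<d/k$. For $\eta=\exp(-|\log\eps|^\gamma)$, it is given by $G_n$ when $2^{-n}<\gamma<2^{1-n}$. For $\eta=|\log\eps|^{-\gamma}$, it is given by $G_\infty$. The first two families fit together, since $Q_k$ increases to $G_1$ (Proposition~\ref{prop:link}). The $G_n$ can be pairwise different (Proposition~\ref{prop:example}), so none of the exponents $2^{-n}$ can be dropped.
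\end{remark}

\begin{remark}
In cases 2 and 3, the medium enters only through $\oH_0$ and $\oH_1$. Formula \eqref{eq:Phi} raises $G$ to the level $c$ on a convex set $S$, provided $G\ge c$ on $\partial S$ and $\oH_1\ge c$ on $S$. The change is of order one although the density vanishes. Statement \eqref{eq:fixed} identifies the low density limit of the random problem. We neither use nor prove homogenization at fixed $\eta$.
\end{remark}

\begin{remark}\label{rem:sym}
Coercivity enters the proof only through Lemma~\ref{lem:lip}, whose conclusion is preserved by the symmetry $u\mapsto-u$, $H(y,p)\mapsto-H(y,-p)$. The theorem therefore also holds for upward defects, with all the definitions reflected. In particular, \eqref{eq:Phi} becomes $\inf_{S\ni p}\max(\max_S\oH_1,\max_{\partial S}G)$. This operation leaves a convex $\oH_0$ unchanged, in agreement with \cite{CLS}.
\end{remark}

\begin{remark}
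We do not identify the limit at the borderline scalings $\eta^k\asymp\eps^d$ and $\lambda_n\asymp|\log\eps|$. The example in \cite{AL1} shows that it can be random when $\eta\asymp\eps^d$. For defects that change sign, we only treat separated configurations, in Theorem~\ref{th:sep}.
\end{remark}

\section{Homogenization of \eqref{eq:main}: the proof of Theorem~\ref{th:main}}\label{sec:proof}

We begin with a gradient bound that is uniform over all configurations.

\begin{lemma}\label{lem:lip}
Let $g$ be bounded and continuous, and let $v$ be a bounded continuous solution of $-\nu\Delta v+H_F(y,p+Dv)=g$ in $\R^d$. Then $v$ is Lipschitz, with a constant depending only on $d$, $\nu$, $M$ and bounds for $|p|$ and $\|g\|_\infty$.
\end{lemma}

\begin{proof}
For $\nu=0$, this is the usual consequence of \eqref{A3}. Let $\nu>0$. By \eqref{A1} and interior elliptic regularity \cite{Sw}, $v\in W^{2,q}_{\rm loc}$ for all $q<\infty$, and $N=\sup|Dv|$ is finite. Multiply the inequality $-\nu\Delta v+|Dv|/M\le C$ by $\exp(-|y-x|/(2\nu M))$ and integrate by parts. This gives $\int_{B_1(x)}|Dv|\le C$ for every $x$. For $0<t\le1$, the gradient estimate for the Poisson equation then yields
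\[
|Dv(x)|\le Ct^{-d}\int_{B_t(x)}|Dv|+Ct\|\Delta v\|_\infty\le Ct^{-d}+Ct(1+N).
\]
Taking $t$ small gives $N\le C$.
\end{proof}

By comparison with constants, $\alpha|u_\eps|\le\|b\|_\infty+M$. The function $v_\eps(y)=u_\eps(\eps y)/\eps$ satisfies
\begin{equation}\label{eq:micro}
\cL_Fv_\eps=b(\eps y)-\alpha u_\eps(\eps y).
\end{equation}
Hence $u_\eps$ and $v_\eps$ are $L$-Lipschitz, for some $L\ge1$ independent of $\eps$ and $F$.

We shall use two standard facts. Here $\langle y\rangle=(1+|y|^2)^{1/2}$ and $M'=M+\nu d$.
\begin{itemize}
\item[(P1)] If $w$ and $w'$ are Lipschitz on a closed ball, and $\cL_Fw\le c<c'\le\cL_Fw'$ in its interior, then the maximum of $w-w'$ is attained on the boundary.
\item[(P2)] An inequality $\cL_Fw\le c$ or $\cL_Fw\ge c$ survives the addition of $\pm\delta\langle y-z\rangle$ to $w$, with an error $M'\delta$ in $c$. It survives the addition of $q\cdot y$, with an error $M|q|$.
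\end{itemize}
By (P2), $E^-_F$ is $M$-Lipschitz. Testing at a minimum point of $W-p\cdot y+\delta\langle y\rangle$ gives $E_F^-(p)\le\sup_yH_F(y,p)$. Comparison with $p\cdot y+\chi_p-\delta\langle y\rangle$ gives $E^-_\emptyset=\oH_0$.

\paragraph{The strategy of proof.}
The argument has four steps.
\begin{enumerate}
\item We reduce homogenization to two local properties of the configuration. One bounds the effective Hamiltonian from above, and the other bounds it from below.
\item For the upper bound, we show that a single annulus in which the medium is dominated by $G$ forces its center to be dominated by $\Phi(G)$. An exception thus requires an exception of the previous order \emph{at every scale}. This squares the logarithm of its probability.
\item For the lower bound, we show that finitely many exceptions per scale are also sufficient. The test functions are support functions of convex sets.
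\item Polynomial densities are handled by compactness, since only bounded clusters occur.
\end{enumerate}

\subsection{Good points and rich balls}

\begin{definition}
Let $F\subset\Z^d$, $G\in C(\R^d)$, $\rho\ge1$ and $s\in(0,1]$. Below, $w$ ranges over the $L$-Lipschitz functions on $\overline B_\rho(x)$, $p$ over $\R^d$, and $c$ over $\R$.

The point $x$ is \emph{$(G,\rho)$-good} if the conditions
\[
\cL_Fw\ge c\ \text{ in }B_\rho(x),\qquad w(y)\ge w(x)+p\cdot(y-x)-1\ \text{ on }\overline B_\rho(x)
\]
imply $c\le G(p)$.

The ball $B_\rho(x)$ is \emph{$(G,s)$-rich} if the conditions
\[
\cL_Fw\le c\ \text{ in }B_\rho(x),\qquad w(y)\le w(x)+p\cdot(y-x)+s\rho\ \text{ on }\overline B_\rho(x)
\]
imply $c\ge G(p)$.
\end{definition}

In both cases the conditions force $|p|\le L+1$. Both properties depend only on $F\cap B_{\rho+R_0}(x)$. A good point remains good when $\rho$ increases, and a rich ball remains rich when $s$ decreases. If $h\ge0$, a rich ball remains rich when sites are added to $F$.

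\begin{lemma}\label{lem:per}
Let $h\ge0$ and $\theta>0$. There are $\rho_0(\theta)$ and $s>0$ such that, for all $\rho\ge\rho_0(\theta)$, all $x$ and all $F$:
\begin{enumerate}
\item $x$ is $(\oH_1+\theta,\rho)$-good, and it is $(\oH_0+\theta,\rho)$-good if $F\cap B_{\rho+R_0}(x)=\emptyset$;
\item $B_\rho(x)$ is $(\oH_0-\theta,s)$-rich, and it is $(\oH_1-\theta,s)$-rich if $F\supset\Z^d\cap B_{\rho+R_0}(x)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $H_\emptyset\le H_F\le H_{\Z^d}$, it suffices to treat $F=\emptyset$ with $i=0$, and $F=\Z^d$ with $i=1$. By Lemma~\ref{lem:lip}, the correctors $\chi_p$ with $|p|\le L+1$ have oscillation at most some $A$. Put $\delta=\theta/M'$ and $\varphi^\pm=p\cdot y+\chi_p\pm\delta\langle y-x\rangle$. Then $\cL_F\varphi^-\le\oH_i(p)+\theta$ and $\cL_F\varphi^+\ge\oH_i(p)-\theta$.

If $w$ is as in the definition of a good point and $\delta(\rho-1)>A+1$, then $\varphi^--w$ is smaller on $\partial B_\rho(x)$ than at $x$. So $c\le\oH_i(p)+\theta$ by (P1). If $w$ is as in the definition of a rich ball, with $s\le\delta/2$ and $\delta(\rho/2-1)>A$, the same holds for $w-\varphi^+$. So $c\ge\oH_i(p)-\theta$.
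\end{proof}

We take $\rho_0(\theta)$ nonincreasing in $\theta$, and so large that $\rho^2\ge2(\rho+R_0+\sqrt d)$ for $\rho\ge\rho_0(\theta)$.

\begin{lemma}\label{lem:crit}
Let $F=F_\eps$ be random sets, and let $G^+$, $G^-$ be Lipschitz. Assume the following.
\begin{itemize}
\item[\rm(U)] There are $\rho_\eps\in[1,\eps^{-1/3}]$ such that, for each $R$, with probability tending to one, all points of $B_{R/\eps}$ are $(G^+,\rho_\eps)$-good.
\item[\rm(L)] There is $s>0$ such that, for each $x\in\R^d$ and $t>0$, with probability tending to one, $B_{t/\eps}(x/\eps)$ is $(G^-,s)$-rich.
\end{itemize}
Then $\PP(u_{G^+}-\tau\le u_\eps\le u_{G^-}+\tau\text{ in }B_R)\to1$ for all $R,\tau>0$.
\end{lemma}

\begin{proof}
Realize all the $F_\eps$ on one probability space. By the Borel-Cantelli lemma and a diagonal argument, any sequence $\eps\to0$ has a subsequence with the following property: almost surely, each of the events above with $R$, $x$, $t$ rational holds for all small $\eps$. Fix such a realization. Let $u$ be a locally uniform limit of a further subsequence of $u_\eps$. By compactness, it is enough to prove that $u_{G^+}\le u\le u_{G^-}$. Let $\phi$ be smooth and $x_0\in\R^d$, and put $c_0=b(x_0)-\alpha u(x_0)$ and $p=D\phi(x_0)$.

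Suppose that $u-\phi$ has a strict local minimum at $x_0$. Let $x_\eps\to x_0$ minimize $u_\eps-\phi$ over a fixed small ball, and let $y_\eps=x_\eps/\eps$. On $\overline B_{\rho_\eps}(y_\eps)$ we have
\[
v_\eps(y)\ge v_\eps(y_\eps)+D\phi(x_\eps)\cdot(y-y_\eps)-C\eps\rho_\eps^2,
\]
and $\cL_Fv_\eps\ge c_0-o(1)$ by \eqref{eq:micro}. Since $\eps\rho_\eps^2\to0$ and $y_\eps$ is good, $c_0\le G^+(p)$. Thus $\alpha u+G^+(Du)\ge b$.

Suppose now that $u-\phi$ has a local maximum at $x_0$. Take $t$ small and rational, and $x$ rational with $|x-x_0|\le t^2$. Then $u(x')\le u(x)+p\cdot(x'-x)+Ct^2$ for $|x'-x|\le t$. If $Ct<s$ and $\eps$ is small, $v_\eps$ therefore satisfies the flatness condition in the definition of richness on $B_{t/\eps}(x/\eps)$. In this ball, $\cL_Fv_\eps\le c_0+o(1)$ as $\eps\to0$ and then $t\to0$. Hence $c_0\ge G^-(p)$, that is, $\alpha u+G^-(Du)\le b$.

The comparison principle for the two limit equations concludes the proof.
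\end{proof}

\subsection{The upper bound on the effective Hamiltonian}

In Sections 2.2 and 2.3, $h\ge0$ and $G\le\oH_1$ denotes an $M$-Lipschitz function. The next lemma is deterministic. It is where convex sets appear.

\begin{lemma}\label{lem:fill}
There are $C_1$ and $K_0\ge2$, depending only on $d$, $L$ and $M$, with the following property. Let $\theta>0$, $\rho\ge\rho_0(\theta)$, $r\ge\rho^2$ and $K\ge K_0$. Suppose that every $y$ with $r\le|y-x|\le Kr$ is $(G+\theta,\rho)$-good. Then $x$ is $(\Phi(G)+\theta+\mu(K),Kr)$-good, where $\mu(K)=C_1(\log K)^{-1/d}$.
\end{lemma}

\begin{proof}
Let $w,p,c$ be as in the definition of a good point, on $B_{Kr}(x)$. Put
\[
v(y)=w(x+y)-w(x)-p\cdot y,\qquad L_1=2L+1,\qquad m=(L_1+3)r .
\]
Then $v(0)=0$, $v\ge-1$, and $v$ is $L_1$-Lipschitz. For $m\le R\le Kr$, define
\[
S_R=\bigl\{q\in\R^d:\ v(y)-q\cdot y\ge-m\ \text{ for all }|y|\le R\bigr\}.
\]
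These sets are closed and convex, contain $0$, and decrease with $R$. Taking $y=Rq/|q|$ shows that $|q|\le L_1+1$ on $S_R$. Consequently,
\begin{equation}\label{eq:core}
v(y)-q\cdot y>-m\qquad\text{for }q\in S_R\text{ and }|y|\le r .
\end{equation}

\emph{Step 1: a scale at which $S_R$ is stable.} Let $0<\delta\le1/2$ and $R_j=4^jm/\delta$. Whenever it is possible, pick $q_j\in S_{R_j}$ with $\dist(q_j,S_{R_{j+1}})>\delta$. The points so chosen lie in $\overline B_{L_1+1}$, at mutual distances larger than $\delta$. So there are at most $J=\lceil C\delta^{-d}\rceil$ of them. Hence, for one of the values $R=R_j$ with $0\le j\le J$,
\begin{equation}\label{eq:stable}
\dist(q,S_{4R})\le\delta\quad\text{for all }q\in S_R .
\end{equation}
This argument requires $R_{J+1}\le Kr$, that is, $4^{J+1}(L_1+3)/\delta\le K$. The latter holds for $\delta=C'(\log K)^{-1/d}$, if $C'$ and $K_0$ are large. We fix these values of $\delta$ and $R$.

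\emph{Step 2: contact points.} Let $q\in S_R$. Consider, on $\overline B_{4R}$,
\[
f(y)=v(y)-q\cdot y+\psi(y),\qquad \psi(y)=2\delta(|y|-R)_+^2/R .
\]
By \eqref{eq:stable}, $v(y)-q\cdot y\ge-m-\delta|y|$ on $\overline B_{4R}$. For $3R\le|y|\le4R$, this gives $f(y)\ge4\delta R-m>0=f(0)$. Thus $f$ attains its minimum at a point $y_1$ with $|y_1|<3R$.

We have $|D\psi(y_1)|\le8\delta$, and $D\psi$ is $(4\delta/R)$-Lipschitz. Since $\rho^2\le R$, it follows that
\[
v(y)\ge v(y_1)+(q-D\psi(y_1))\cdot(y-y_1)-1\quad\text{on }\overline B_\rho(y_1)\subset B_{4R}.
\]
The point $x+y_1$ is $(\oH_1+\theta,\rho)$-good by Lemma~\ref{lem:per}. Therefore
\[
c\le\oH_1(p+q)+\theta+8M\delta\qquad\text{for all }q\in S_R .
\]

Now let $q\in\partial S_R$. The minimum of $v(y)-q\cdot y$ over $\overline B_R$ is continuous in $q$, so it equals $-m$. Hence $f(y_1)\le-m$, and \eqref{eq:core} forces $|y_1|>r$. The point $x+y_1$ is then $(G+\theta,\rho)$-good, and
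\[
c\le G(p+q)+\theta+8M\delta\qquad\text{for all }q\in\partial S_R .
\]
Taking $S=p+S_R$ in \eqref{eq:Phi}, we obtain $c\le\Phi(G)(p)+\theta+8M\delta$.
\end{proof}

For the Bernoulli set $F$, let $\pi(G,\rho)$ be the probability that some point of $[0,1)^d$ is not $(G,\rho)$-good.

\begin{lemma}\label{lem:rec}
Let $\rho\ge\rho_0(\theta)$, $K\ge K_0$, and let $N\ge1$ be an integer. If $\rho'\ge\rho^2(5K)^N$, then
\[
\pi\bigl(\Phi(G)+\theta+\mu(K),\rho'\bigr)\le\bigl(C_d\,(\rho')^d\,\pi(G+\theta,\rho)\bigr)^N .
\]
\end{lemma}

\begin{proof}
For $0\le i<N$, let $r_i=\rho^2(5K)^i$. Let $A_i$ be the event that some $y$ with $r_i-\sqrt d\le|y|\le Kr_i+\sqrt d$ is not $(G+\theta,\rho)$-good. By Lemma~\ref{lem:fill}, the event on the left implies all the $A_i$. The event $A_i$ depends only on the sites in $\{r_i/2\le|z|\le2Kr_i\}$. These annuli are disjoint, so the $A_i$ are independent. By stationarity, $\PP(A_i)\le C_d(\rho')^d\pi(G+\theta,\rho)$.
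\end{proof}

\begin{proposition}\label{prop:upper}
Let $\theta>0$.
\begin{enumerate}
\item For each $n\ge0$ there are $a,A>0$ with the following property. For all small $\eta$, there is $\rho$ with $\log\rho\le A\lambda_n$ and $\pi(G_n+\theta,\rho)\le\exp(-a\lambda_{n+1})$.
\item There are $\eta_0>0$ and $\rho_*>1$ such that $\pi(G_\infty+\theta,\rho_j)\le\rho_j^{-10d}$ for all $\eta\le\eta_0$ and all $j\ge1$, where $\rho_j=\rho_*^{3^{j-1}}$.
\end{enumerate}
\end{proposition}

\begin{proof}
1. For $n=0$, take $\rho=\rho_0(\theta)$. Lemma~\ref{lem:per} gives $\pi\le C\eta\le\exp(-\lambda_1/2)$.

Assume the statement for $n$ and $\theta/2$. We may suppose that $\rho\ge\rho_0(\theta/2)$. Fix $K$ with $\mu(K)\le\theta/2$, and put $\rho'=\exp(a\lambda_{n+1}/(2d))$. As $\eta\to0$, we have $\lambda_n\ll\lambda_{n+1}$. So Lemma~\ref{lem:rec} applies with some $N\ge a'\lambda_{n+1}$, where $a'>0$ does not depend on $\eta$. It gives
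\[
\pi(G_{n+1}+\theta,\rho')\le\exp(-Na\lambda_{n+1}/4)\le\exp(-aa'\lambda_{n+2}/4),
\]
because $\lambda_{n+1}^2=\lambda_{n+2}$.

2. Put $K_j=\rho_j^{1/5}/5$, $\theta_1=\theta/2$ and $\theta_{j+1}=\theta_j+\mu(K_j)$. The numbers $\log K_j$ grow geometrically. We can thus choose $\rho_*\ge\rho_0(\theta/2)$ so large that $K_1\ge K_0$, $\rho_*^d\ge C_d$ and $\sum_j\mu(K_j)\le\theta/2$. For $\eta$ small, Lemma~\ref{lem:per} and $G_\infty\ge\oH_0$ give
\[
\pi(G_\infty+\theta_1,\rho_1)\le C\rho_*^d\eta\le\rho_1^{-10d}.
\]
Suppose that $\pi(G_\infty+\theta_j,\rho_j)\le\rho_j^{-10d}$. Since $\Phi(G_\infty)=G_\infty$, Lemma~\ref{lem:rec} with $N=5$ yields
\[
\pi(G_\infty+\theta_{j+1},\rho_{j+1})\le(C_d\,\rho_j^{-7d})^5\le\rho_j^{-30d}=\rho_{j+1}^{-10d}.
\]
As $\theta_j\le\theta$ for all $j$, the statement follows.
\end{proof}

The second induction follows the familiar multiscale treatment of sparse errors; see for instance \cite{DRS}.

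\subsection{The lower bound on the effective Hamiltonian}

The next lemma describes a \emph{nucleus}: a pattern around a point $z$ which upgrades $G$ to $\Phi(G)$ at all larger scales. It imposes only a fixed number of conditions per dyadic scale.

\begin{lemma}\label{lem:nucleus}
Let $\theta>0$ and $s\in(0,1]$. There are $\kappa,s'\in(0,1/8]$ and a finite set $Y\subset\overline B_2$ with the following property. Let $r\ge1/\kappa$, $r_j=2^jr$, $\rho\ge r/s'$ and $|z-x|\le s'\rho$. Suppose that, for every $\xi\in Y$,
\begin{enumerate}
\item $B_{\kappa r}(z+r\xi)$ is $(\oH_1-\theta,s)$-rich;
\item $B_{\kappa r_j}(z+r_j\xi)$ is $(G-\theta,s)$-rich for all $j\ge1$ with $r_j\le\rho$.
\end{enumerate}
Then $B_\rho(x)$ is $(\Phi(G)-2\theta,s')$-rich.
\end{lemma}

\begin{proof}
\emph{Step 1: test functions.} Let $\delta=\theta/(6M)$, and let $(p_i)$ be a finite $\delta$-net of $\overline B_{L+1}$. Choose compact convex sets $S_i\ni p_i$ that attain $\Phi(G)(p_i)$ in \eqref{eq:Phi} up to $M\delta$. Convex bodies can be approximated in the Hausdorff distance by convex bodies whose support function is smooth outside the origin \cite[Section~3.4]{Sch}. Choose such a body $S_i'$, with support function $\sigma_i$, so that
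\[
S_i+\overline B_{2\delta}\subset S_i'\subset S_i+\overline B_{3\delta}.
\]
For $y\ne0$, the point $D\sigma_i(y)$ belongs to $\partial S_i'$, and is therefore within $3\delta$ of $\partial S_i$.

Let $\psi_i$ be a mollification of $\sigma_i$ by a nonnegative even kernel, at so small a scale that $|D\psi_i-D\sigma_i|\le\delta$ for $|y|\ge1$. Then $\psi_i\ge\sigma_i$ and $D\psi_i\in S_i'$. For some constant $A$ and all $i$, we have $\psi_i(0)\le A$ and $|D^2\psi_i(y)|\le A/(1+|y|)$. If $|p-p_i|\le\delta$, we obtain
\begin{gather}
\psi_i(y)\ge p\cdot y+\delta|y|\quad\text{and}\quad\oH_1(D\psi_i(y))\ge\Phi(G)(p)-\theta\quad\text{for all }y,\label{eq:psi1}\\
G(D\psi_i(y))\ge\Phi(G)(p)-\theta\quad\text{for }|y|\ge1.\label{eq:psi2}
\end{gather}
Choose $s',\kappa\le1/8$ with $(2L+2+A)s'<\delta/4$ and $(2L+4A)\kappa\le s$. Let $Y$ be a finite $\kappa^2$-net of $\overline B_2$.

\emph{Step 2: a contact point.} Let $w,p,c$ be as in the definition of richness, on $B_\rho(x)$ and with parameter $s'$. Pick $i$ with $|p-p_i|\le\delta$, and put $\psi(y)=r\psi_i((y-z)/r)$. On the one hand,
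\[
(w-\psi)(z)\ge w(x)-(L+A)s'\rho .
\]
On the other hand, if $y\in\overline B_\rho(x)$ and $|y-z|\ge\rho/4$, then \eqref{eq:psi1} gives
\[
(w-\psi)(y)\le w(x)+(L+2)s'\rho-\delta\rho/4 .
\]
So $w-\psi$ attains its maximum at a point $y^*$ with $|y^*-z|<\rho/4$. The vector $q=D\psi(y^*)$ satisfies $|q|\le L$.

Let $j\ge0$ be the least integer with $|y^*-z|\le2r_j$. Then $r_j\le\rho/4$, and $|y^*-z|>r_j$ if $j\ge1$. Choose $y'\in z+r_jY$ with $|y'-y^*|\le\kappa^2r_j$. We have
\[
\overline B_{\kappa r_j}(y')\subset\overline B_{2\kappa r_j}(y^*)\subset B_\rho(x),
\]
and $|D^2\psi|\le2A/r_j$ on the middle ball. For $y$ in the first ball, it follows that
\[
w(y)\le w(y^*)+q\cdot(y-y^*)+4A\kappa^2r_j\le w(y')+q\cdot(y-y')+s\kappa r_j .
\]
This ball is rich. Hence $c\ge\oH_1(q)-\theta$ if $j=0$, and $c\ge G(q)-\theta$ if $j\ge1$. In both cases, \eqref{eq:psi1} and \eqref{eq:psi2} give $c\ge\Phi(G)(p)-2\theta$.
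\end{proof}

\begin{proposition}\label{prop:lower}
Let $n\ge0$ and $\theta>0$. There are $s,\beta,A>0$ and $\rho_*\ge1$ with the following property. For all $\eta$ with $\lambda_1\ge1$, all $x$ and all $\rho\ge\rho_*$, the probability $P$ that $B_\rho(x)$ is $(G_n-\theta,s)$-rich satisfies
\begin{gather}
P\ge\exp(-A\lambda_n),\label{eq:Pa}\\
P\ge1-\exp(-\rho^\beta)\qquad\text{if }\log\rho\ge A\lambda_n.\label{eq:Pb}
\end{gather}
\end{proposition}

\begin{proof}
For $n=0$, Lemma~\ref{lem:per} gives $P=1$. We assume the statement for $(n,\theta)$ and prove it for $(n+1,2\theta)$. Decreasing $s$ and increasing $\rho_*$, we may suppose that Lemma~\ref{lem:per} holds with the same $s$ and with $\rho_0(\theta)\le\rho_*$. Apply Lemma~\ref{lem:nucleus} with $G=G_n$, and fix $r=\rho_*/\kappa$. No constant below depends on $\eta$, $x$, $z$ or $\rho$.

Let $N_0(z)$ be the event that $F\supset\Z^d\cap B_{3r+R_0}(z)$. By Lemma~\ref{lem:per}, it implies the first hypothesis of Lemma~\ref{lem:nucleus}. For $j\ge1$, let $N_j(z)$ be the event that the balls $B_{\kappa r_j}(z+r_j\xi)$, $\xi\in Y$, are all $(G_n-\theta,s)$-rich. For every $j\ge0$, the event $N_j(z)$ depends only on the sites in $B_{3r_j+R_0}(z)$.

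All these events are increasing in $F$. By the Harris inequality \cite{Ha}, the probability of an intersection of increasing events is at least the product of their probabilities. We have $\PP(N_0(z))\ge\exp(-C\lambda_1)$. There are at most $C\lambda_n$ indices $j$ with $\log(\kappa r_j)<A\lambda_n$, and for these we use \eqref{eq:Pa}. For the others we use \eqref{eq:Pb}, and the resulting infinite product is bounded below by a positive constant. Therefore, for every $J$,
\begin{equation}\label{eq:nuc}
\PP\Bigl(\bigcap_{j\le J}N_j(z)\Bigr)\ge\exp\bigl(-C(\lambda_1+\lambda_n^2)\bigr)\ge\exp(-A_1\lambda_{n+1}).
\end{equation}
With $z=x$, Lemma~\ref{lem:nucleus} now gives \eqref{eq:Pa} at rank $n+1$, for $\rho\ge r/s'$.

To prove \eqref{eq:Pb}, let $\log\rho\ge A_2\lambda_{n+1}$ with $A_2$ large. In particular $\rho$ is large. Choose a set $Z\subset B_{s'\rho}(x)$ of points at mutual distances at least $8\sqrt\rho$, with $c_1\rho^{d/2}\le\#Z\le C\rho^{d/2}$ and $c_1>0$. The events
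\[
\bigcap_{j:\ r_j\le\sqrt\rho}N_j(z),\qquad z\in Z,
\]
are independent. By \eqref{eq:nuc}, each has probability at least $\rho^{-d/4}$. So the probability that none occurs is at most $\exp(-c_1\rho^{d/4})$.

Next, $\log(\kappa\sqrt\rho)\ge A\lambda_n$. By \eqref{eq:Pb} at rank $n$, the probability that $N_j(z)$ fails for some $z\in Z$ and some $j$ with $\sqrt\rho<r_j\le\rho$ is at most $C\rho^{d/2}(\log\rho)\exp(-(\kappa\sqrt\rho)^\beta)$.

Outside these two events, Lemma~\ref{lem:nucleus} applies with some $z\in Z$. The sum of the two bounds is at most $\exp(-\rho^{\beta'})$, with $\beta'=\min(\beta,1/2)/4$.
\end{proof}

\subsection{Bounded clusters}

The first lemma requires no sign condition on $h$.

\begin{lemma}\label{lem:clusterU}
For $k\ge0$ and $\theta>0$, there is $\rho\ge1$ such that every $x$ with $\#(F\cap B_{\rho+R_0}(x))\le k$ is $(Q_k+\theta,\rho)$-good.
\end{lemma}

\begin{proof}
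Suppose not. Then there are radii $\rho_j\to\infty$, points $x_j$, sets $F_j$ with at most $k$ elements, slopes $p_j$ and $L$-Lipschitz functions $w_j$ such that, in $B_{\rho_j}(x_j)$,
\[
\cL_{F_j}w_j\ge Q_k(p_j)+\theta,\qquad w_j(y)\ge w_j(x_j)+p_j\cdot(y-x_j)-1 .
\]
By periodicity we may assume that $x_j\in[0,1)^d$. Along a subsequence, $p_j\to p$ and $w_j-w_j(x_j)\to W$ locally uniformly, and $F_j$ agrees in each ball, for large $j$, with a fixed set $F_\infty$ of at most $k$ sites. By stability, $\cL_{F_\infty}W\ge Q_k(p)+\theta$ in $\R^d$. Since $W-p\cdot y$ is bounded below, this contradicts the definition of $Q_k$.
\end{proof}

\begin{lemma}\label{lem:clusterL}
Let $h\ge0$, $k\ge0$ and $\theta>0$. There are $s>0$ and finitely many sets $F_i$, each of at most $k$ sites, such that the following holds for large $\rho$. If, for every $i$, $F$ contains a translate $z_i+F_i$ with $z_i\in\Z^d\cap B_{s\rho}(x)$, then $B_\rho(x)$ is $(Q_k-\theta,s)$-rich.
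\end{lemma}

\begin{proof}
Let $\delta>0$, and let $(p_i)$ be a finite $\delta$-net of $\overline B_{L+1}$. Choose sets $F_i$, Lipschitz functions $W_i$ and a constant $A$ such that
\[
\cL_{F_i}W_i\ge Q_k(p_i)-\delta,\qquad W_i(y)\ge W_i(0)+p_i\cdot y-A .
\]
Let $w,p,c$ be as in the definition of richness, and let $|p-p_i|\le\delta$. Since $h\ge0$, the function $W=W_i(\cdot-z_i)+2\delta\langle\cdot-z_i\rangle$ satisfies $\cL_FW\ge Q_k(p)-4M'\delta$. For $y\in\partial B_\rho(x)$ and $s\le1/2$,
\[
(w-W)(y)-(w-W)(z_i)\le(2L+2)s\rho-\delta\rho/2+A+2\delta .
\]
This is negative if $s$ is small and $\rho$ is large. By (P1), $c\ge Q_k(p)-4M'\delta$. It remains to take $\delta=\theta/(4M')$.
\end{proof}

\subsection{End of the proof of Theorem~\ref{th:main}}\label{sec:end}

Note that $u_{G\pm\theta}=u_G\mp\theta/\alpha$. By Lemma~\ref{lem:crit}, it suffices to check (U) for $G+\theta$ and (L) for $G-\theta$, for every $\theta>0$.

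\paragraph{Case 1.} Take $\rho$ from Lemma~\ref{lem:clusterU}. The probability that some ball of radius $\rho+R_0$ centered in $B_{R/\eps}$ contains $k+1$ defects is $O(\eps^{-d}\eta^{k+1})$. This tends to zero, which gives (U).

In the notation of Lemma~\ref{lem:clusterL}, the ball $B_{st/\eps}(x/\eps)$ contains at least $c_1\eps^{-d}$ sites $z$ for which the sets $z+F_i$ are pairwise disjoint, where $c_1>0$. The probability that none of these sets lies in $F$ is at most $\exp(-c_1\eps^{-d}\eta^k)$. This tends to zero, which gives (L).

\paragraph{Case 2.} The radius in the first part of Proposition~\ref{prop:upper} is at most $\eps^{-1/3}$, because $\lambda_n\ll|\log\eps|$. The event in (U) fails with probability at most $C\eps^{-d}\exp(-a\lambda_{n+1})$. This tends to zero, because $|\log\eps|\ll\lambda_{n+1}$. Property (L) follows from \eqref{eq:Pb} with $\rho=t/\eps$, using only $\lambda_n\ll|\log\eps|$.

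\paragraph{Case 3.} Let $\eta\le\eta_0$, as in the second part of Proposition~\ref{prop:upper}. Choose $j$ with $\rho_j\le\eps^{-1/3}<\rho_j^3$. Then $\rho_j>\eps^{-1/9}$. So the event in (U), for $G_\infty+\theta$ and the radius $\rho_j$, fails with probability at most $C\eps^{-d}\eps^{10d/9}\to0$. Property (L) holds for $G_n-\theta/2$ and every $n$, as in Case 2. For large $n$ we have $G_n\ge G_\infty-\theta/2$ on $\overline B_{L+1}$, and (L) for $G_\infty-\theta$ follows.

\medskip
The argument of Case 3 applies equally to a fixed $\eta\le\min(\eta_0,e^{-1})$. With $\theta=\alpha\tau/2$, it gives \eqref{eq:fixed}. \qed

\section{Comments and extensions}\label{sec:comments}

\subsection{The convex case, and the link between the regimes}

If $\Hper$ is convex in $p$, then so is $\oH_0$. The next statement therefore covers the periodic backgrounds left open in \cite{AL1}, with or without viscosity.

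\begin{proposition}
Let $h\ge0$, and assume that the sublevel sets of $\oH_0$ are connected. Then
\[
G_n=G_\infty=\max\bigl(\oH_0,\ \min\oH_1\bigr)\qquad\text{for all }n\ge1 .
\]
Moreover, $u_\eps\to u_{G_1}$ locally uniformly, in probability, whenever $\eta\to0$ and $|\log\eta|\ll|\log\eps|$.
\end{proposition}

\begin{proof}
By \eqref{A3}, $\oH_0$ and $\oH_1$ are coercive. Let $p_1$ minimize $\oH_1$, and put $G=\max(\oH_0,\oH_1(p_1))$. Taking for $S$ a large ball in \eqref{eq:Phi} shows that $G_1\ge G$.

Suppose that $\Phi(G)(p)>c>G(p)$. Then some $S\ni p$ satisfies $\oH_1>c$ on $S$ and $G>c$ on $\partial S$. The set $\{G\le c\}=\{\oH_0\le c\}$ is connected, contains $p$ and does not meet $\partial S$. So it lies in $S$. But it contains $p_1$, and $\oH_1(p_1)<c$, which is a contradiction. Hence $\Phi(G)=G$ and $G_\infty\le G$.

For the last claim, Section~\ref{sec:end} provides (U) for $G_\infty+\theta$ as soon as $\eta\to0$, and (L) for $G_1-\theta$ as soon as $\lambda_1\ll|\log\eps|$.
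\end{proof}

\begin{proposition}\label{prop:link}
If $h\ge0$, then $Q_k$ increases to $G_1$ as $k\to\infty$.
\end{proposition}

\begin{proof}
We use the fact that the lemmas on good points and rich balls hold for any value of $L\ge1$. Let $F$ be finite, and let $W,c$ be as in \eqref{eq:EF}. Let $x$ be a point where $W-p\cdot y$ is within $1$ of its infimum. For large $r$, the annulus $r\le|y-x|\le Kr$ is far from $F$. Lemmas~\ref{lem:per} and~\ref{lem:fill} then give $c\le G_1(p)+\theta+\mu(K)$. Since $\theta$ and $K$ are arbitrary, $Q_k\le G_1$.

Conversely, fix $p$ and $\theta$. By Lemma~\ref{lem:lip}, we can take $L$ larger than the Lipschitz constant of $p\cdot y+\chi$, for every corrector $\chi$ of slope $p$ of every periodic configuration. By Lemmas~\ref{lem:per} and~\ref{lem:nucleus}, there is a finite set $F_0$ such that $B_\rho(0)$ is $(G_1-2\theta,s')$-rich for all large $\rho$, whenever $F\supset F_0$.

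Take $F=F_0+m\Z^d$, and let $\cL_F(p\cdot y+\chi)=c$ with $\chi$ periodic. Richness gives $c\ge G_1(p)-2\theta$. For large $m$, Lemma~\ref{lem:clusterU}, applied at a minimum point of $\chi$, gives $c\le Q_k(p)+\theta$ with $k=\#F_0$.
\end{proof}

\subsection{An example in which all the thresholds occur}

\begin{proposition}\label{prop:example}
Let $d=2$ and $\nu\ge0$. There are $\Hper=\Hper(p)$ and $h=h(y)\ge0$, satisfying \eqref{A1}--\eqref{A3}, such that $G_n\ne G_{n+1}$ for every $n\ge0$. For each $n$, there is $b$ such that $u_{G_n}\ne u_{G_{n+1}}$.
\end{proposition}

\begin{proof}
We first build a chain of $N$ wells. For $1\le j\le N$, let $\Gamma_j$ be the union of the two segments joining $(j+\frac32,0)$ to $(j,\pm1)$, and let $T_j$ be its convex hull. For $1\le j<N$, let $a_j=(j+\frac34,\frac78)$. The following facts are immediate:
\begin{itemize}
\item the sets $\Gamma_j$ are connected and pairwise disjoint;
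\item $T_j$ contains the tip of $\Gamma_{j-1}$, and meets no $\Gamma_i$ with $i\notin\{j-1,j\}$;
\item $a_j$ lies in the convex hull of $\Gamma_j\cup\Gamma_{j+1}$, and in none of the $T_i$.
\end{itemize}
Put $U_j=\{\dist(\cdot,\Gamma_j)<\delta\}$ and $S_j=T_j+\overline B_\delta$. Fix $\delta>0$, independent of $N$, so small that the sets $U_i$ and $B_{2\delta}(a_i)$ are pairwise disjoint, and that $S_j$ meets none of them except $U_j$ and $U_{j-1}$. In a ball containing all these sets, let
\[
\Hper(p)=-\sum_j\bigl(\delta-\dist(p,\Gamma_j)\bigr)_+-\sum_j\bigl(2\delta-|p-a_j|\bigr)_+ .
\]
Let $h=\delta\zeta(y)$, where $\zeta\ge0$ is smooth, has compact support, and satisfies $\sum_z\zeta(y-z)=1$. Then $\oH_0=\Hper$ and $\oH_1=\Hper+\delta$.

We claim that, for $0\le n\le N$,
\[
G_n\ge0\ \text{ on }U_j\ \text{ for }j\le n,\qquad G_n=-\delta\ \text{ on }\Gamma_j\ \text{ for }j>n .
\]
This holds for $n=0$. Assume it for some $n<N$. On $S_{n+1}$ we have $\oH_1\ge0$. The boundary of $S_{n+1}$ meets no well other than $U_n$, so $G_n\ge0$ there. Hence $G_{n+1}\ge0$ on $S_{n+1}\supset U_{n+1}$.

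Now let $j\ge n+2$ and $p\in\Gamma_j$. Let $S\ni p$ be compact and convex, with $G_n>-\delta$ on $\partial S$. Then $\partial S$ meets neither $\Gamma_j$ nor $\Gamma_{j-1}$. By connectedness and convexity, $S$ contains $\Gamma_j$, then $T_j$, then $\Gamma_{j-1}$, and finally $a_{j-1}$. Since $\oH_1(a_{j-1})=-\delta$, we get $G_{n+1}(p)=-\delta$. This proves the claim.

The argument involves only the values of $\Hper$ near the chain. Take a Lipschitz function of linear growth that is constant on a sequence of disjoint, larger and larger balls, and add a translated chain of length $N$ in the $N$-th ball. The resulting $\Hper$ satisfies $G_n\ne G_{n+1}$ for all $n$.

Finally, if $G_n(p)\ne G_{n+1}(p)$, take $\phi\in C_c^\infty(\R^2)$ with $D\phi(0)=p$, and put $b=\alpha\phi+G_n(D\phi)$. Then $u_{G_n}=\phi\ne u_{G_{n+1}}$.
\end{proof}

\subsection{Separated defects of arbitrary sign}

We now drop both the sign condition and the randomness. Let $E^-=E^-_{\{0\}}$, and define symmetrically
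\[
E^+(p)=\inf\Bigl\{c:\ \text{some Lipschitz $W$ satisfies }\cL_{\{0\}}W\le c\text{ in }\R^d\text{ and }\sup_y\,(W(y)-p\cdot y)<\infty\Bigr\}.
\]
Both functions are $M$-Lipschitz and involve a single defect. Subtracting $\delta\langle y\rangle$ from a subsolution and using (P1), we see that $E^-\le E^+$.

\begin{theorem}\label{th:sep}
Assume \eqref{A1}--\eqref{A3}. Let $F=F_\eps\subset\Z^d$ be any sets such that, as $\eps\to0$,
\begin{enumerate}
\item $\dist(x,\eps F_\eps)\to0$ for every $x\in\R^d$;
\item for every $R$, the least distance between two distinct points of $F_\eps\cap B_{R/\eps}$ tends to infinity.
\end{enumerate}
Then $u_\eps\to u_G$ locally uniformly, where $G$ is the median of $E^-$, $\oH_0$ and $E^+$:
\[
G=\min\bigl(E^+,\max(\oH_0,E^-)\bigr)=\max\bigl(E^-,\min(\oH_0,E^+)\bigr).
\]
\end{theorem}

\begin{proof}
Let $u$ be a locally uniform limit of a subsequence of $u_\eps$. The symmetry of Remark~\ref{rem:sym} exchanges the roles of $E^+$ and $E^-$, and hence the two expressions for $G$. It is therefore enough to show that $u$ is a supersolution for the first expression. Let $u-\phi$ have a strict local minimum at $x_0$, and put $p=D\phi(x_0)$ and $c_0=b(x_0)-\alpha u(x_0)$.

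By periodicity, $Q_1=\max(\oH_0,E^-)$. The second hypothesis and Lemma~\ref{lem:clusterU} give (U) for $Q_1+\theta$, for every $\theta>0$. As in the proof of Lemma~\ref{lem:crit}, we deduce that $c_0\le\max(\oH_0(p),E^-(p))$.

It remains to prove that $c_0\le E^+(p)$. Let $c>E^+(p)$, and let $W$ be a corresponding subsolution. Fix $\delta>0$ and $R>|x_0|+2$, and define
\[
W_\eps(y)=\max_{z\in F_\eps\cap B_{R/\eps}}\bigl(p\cdot z+W(y-z)-\delta\langle y-z\rangle\bigr).
\]
There is a constant $A$ such that the term of index $z$ lies between
\[
p\cdot y-A(1+|y-z|)\qquad\text{and}\qquad p\cdot y+A-\delta|y-z| .
\]
By the first hypothesis, $\eps W_\eps(x/\eps)\to p\cdot x$ uniformly on $B_{R-1}$.

Let $y\in B_{(R-1)/\eps}$, and suppose that $y$ is within distance $R_0$ of a defect $z'$. For small $\eps$, the two bounds above and the second hypothesis show that $z'$ is the only maximizer at $y$. It follows that $H_{F_\eps}(y,\cdot)=H_{\{z\}}(y,\cdot)$ for every $y\in B_{(R-1)/\eps}$ and every maximizer $z$ at $y$. A test function touching $W_\eps$ from above at $y$ also touches the term of index $z$. Therefore
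\[
\cL_{F_\eps}W_\eps\le c+M'\delta\quad\text{in }B_{(R-1)/\eps}.
\]

Take $t\le1$ so small that $u(x)\ge u(x_0)+p\cdot(x-x_0)-\delta t/2$ on $\overline B_t(x_0)$. For small $\eps$, the function $W_\eps-\delta\langle y-x_0/\eps\rangle-v_\eps$ is then smaller on $\partial B_{t/\eps}(x_0/\eps)$ than at the center. We apply (P1) and \eqref{eq:micro}, and let $\eps\to0$ and then $t\to0$. This gives $c_0\le c+2M'\delta$. Letting $\delta\to0$ and $c\to E^+(p)$ completes the proof.
\end{proof}

If $\eta^2\ll\eps^d\ll\eta$, Bernoulli sets satisfy the two hypotheses in probability, hence almost surely along subsequences. In this range, Theorem~\ref{th:sep} thus extends Theorem~\ref{th:main} to defects of arbitrary sign.

\begin{thebibliography}{99}\small
\bibitem{AL1} Y. Achdou and C. Le Bris, \emph{Homogenization of some periodic Hamilton-Jacobi equations with defects}, Comm. Partial Differential Equations 48 (2023); arXiv:2211.16157.
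\bibitem{AL2} Y. Achdou and C. Le Bris, \emph{Homogenization of Hamilton-Jacobi equations with defects leading to stratified problems}, arXiv:2412.07280.
\bibitem{AiL} M. Aizenman and J. L. Lebowitz, \emph{Metastability effects in bootstrap percolation}, J. Phys. A 21 (1988).
\bibitem{AnL} A. Anantharaman and C. Le Bris, \emph{A numerical approach related to defect-type theories for some weakly random problems in homogenization}, Multiscale Model. Simul. 9 (2011).
\bibitem{AC} S. Armstrong and P. Cardaliaguet, \emph{Stochastic homogenization of quasilinear Hamilton-Jacobi equations and geometric motions}, J. Eur. Math. Soc. 20 (2018).
\bibitem{ATY} S. Armstrong, H. V. Tran and Y. Yu, \emph{Stochastic homogenization of a nonconvex Hamilton-Jacobi equation}, Calc. Var. Partial Differential Equations 54 (2015).
\bibitem{BR} H. Berestycki and L. Rossi, \emph{Generalizations and properties of the principal eigenvalue of elliptic operators in unbounded domains}, Comm. Pure Appl. Math. 68 (2015).
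\bibitem{BLL} X. Blanc, C. Le Bris and P.-L. Lions, \emph{A possible homogenization approach for the numerical simulation of periodic microstructures with defects}, Milan J. Math. 80 (2012).
\bibitem{BDL} A. Braides, G. Dal Maso and C. Le Bris, \emph{Homogenization of some viscous Hamilton-Jacobi equations using variational arguments on probability spaces}, arXiv:2610.05423.
\bibitem{CLS} P. Cardaliaguet, C. Le Bris and P. E. Souganidis, \emph{Perturbation problems in homogenization of Hamilton-Jacobi equations}, J. Math. Pures Appl. 117 (2018).
\bibitem{CIL} M. G. Crandall, H. Ishii and P.-L. Lions, \emph{User's guide to viscosity solutions of second order partial differential equations}, Bull. Amer. Math. Soc. 27 (1992).
\bibitem{DRS} B. Durand, A. Romashchenko and A. Shen, \emph{Fixed-point tile sets and their applications}, J. Comput. System Sci. 78 (2012).
\bibitem{E} L. C. Evans, \emph{Periodic homogenisation of certain fully nonlinear partial differential equations}, Proc. Roy. Soc. Edinburgh Sect. A 120 (1992).
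\bibitem{FS} W. M. Feldman and P. E. Souganidis, \emph{Homogenization and non-homogenization of certain non-convex Hamilton-Jacobi equations}, J. Math. Pures Appl. 108 (2017).
\bibitem{Ha} T. E. Harris, \emph{A lower bound for the critical probability in a certain percolation process}, Proc. Cambridge Philos. Soc. 56 (1960).
\bibitem{Ho} A. E. Holroyd, \emph{Sharp metastability threshold for two-dimensional bootstrap percolation}, Probab. Theory Related Fields 125 (2003).
\bibitem{KY} E. Kosygina and A. Yilmaz, \emph{Homogenization of nonconvex viscous Hamilton-Jacobi equations in stationary ergodic media in one dimension}, Nonlinearity 38 (2025).
\bibitem{Li} P.-L. Lions, lectures at the Coll\`ege de France on joint work with P. E. Souganidis, as reported in \cite{AL1}.
\bibitem{LPV} P.-L. Lions, G. Papanicolaou and S. R. S. Varadhan, \emph{Homogenization of Hamilton-Jacobi equations}, unpublished, 1987.
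\bibitem{QTY} J. Qian, H. V. Tran and Y. Yu, \emph{Min-max formulas and other properties of certain classes of nonconvex effective Hamiltonians}, Math. Ann. 372 (2018).
\bibitem{Sch} R. Schneider, \emph{Convex Bodies: The Brunn-Minkowski Theory}, second edition, Cambridge University Press, 2014.
\bibitem{Sw} A. \'Swi\c{e}ch, \emph{$W^{1,p}$-interior estimates for solutions of fully nonlinear, uniformly elliptic equations}, Adv. Differential Equations 2 (1997).
\bibitem{Y} A. Yilmaz, \emph{Stochastic homogenization and effective Hamiltonians of HJ equations in one space dimension: the double-well case}, arXiv:2007.07854.
\bibitem{Z} B. Ziliotto, \emph{Stochastic homogenization of nonconvex Hamilton-Jacobi equations: a counterexample}, Comm. Pure Appl. Math. 70 (2017).
\end{thebibliography}

\end{document}
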